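\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pa}{\partial}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\seq}{\mathfrak{s}}
\newcommand{\ain}{a^{\mathrm{in}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Convergent full discretization of the\\
differential-difference system related to\\ toroidal Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Kakei and Ohta obtained from Bogoyavlensky's hierarchy a system with one
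discrete and two continuous variables. We show that both continuous
variables can be discretized by the Hirota--Miwa equation itself, written
as a $Y$-system and supplied with data of alternating sign. The scheme is
explicit, local and free of singularities. We prove that it converges with
error $O(h)$ on every bounded time interval, for all smooth real data that
decay rapidly in the discrete variable. No smallness or analyticity is
assumed. The regular $N$-soliton solutions, including the V-solitons, are
shown to be limits of exact lattice solutions.
\end{abstract}

\section{Introduction and main results}
Among integrable equations in $2+1$ dimensions, those of breaking soliton
type are particularly hard to discretize. Their prototype is Calogero's
equation \cite{Cal},
\[
u_t=\frac14u_{xxy}+uu_y+\frac12u_x\int^x u_y\,\mathrm{d}x .
\]
It belongs to a hierarchy found by Bogoyavlensky \cite{Bog}, whose symmetry
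is the toroidal Lie algebra $\mathfrak{sl}_2^{\mathrm{tor}}$
\cite{Bi,ISW,IT}. The hierarchy has two families of variables, the KdV
times and the toroidal times $y_0,y_2,\ldots$, and Miwa's transformation
\cite{M} discretizes only the first. Kakei and Ohta \cite{KO} used it to
obtain a system with one discrete variable $k$ and two continuous variables
$x,t$, together with its $N$-soliton solutions. In the variables of
Section~2, and with $\ell(a)\defeq\log\cosh a$, their system reads
\begin{align}
2\pa_ta_k&=\pa_x(a_{k+1}+a_{k-1})
 +V_{k+1}\tanh a_{k+1}-V_{k-1}\tanh a_{k-1},\label{KO1}\\
V_{k+1}-V_k&=-\pa_x\bigl(\ell(a_{k+1})+\ell(a_k)\bigr).\label{KO2}
\end{align}

Several related lattices have appeared since. Gordoa, Pickering and Zhu
\cite{GPZ} extended the Volterra hierarchy to $2+1$ dimensions. Tsuchida and
Dimakis \cite{TD} gave an Ablowitz--Ladik lattice with two discrete space
variables and continuous time. Li and Zhang \cite{LZ} applied Miwa shifts to
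the anti-self-dual Yang--Mills hierarchy after a dimensional reduction.
The closest work is that of Ohta \cite{O1,O2}, who discretized toroidal
flows by starting from determinant solutions. We know these two papers only
from their summaries, and their bilinear equations may be related to the one
used below. We claim no priority for discretizing toroidal flows as such.
Our aim is a full discretization that provably reproduces the initial value
problem for general data. To our knowledge, none has been given for
\eqref{KO1}, \eqref{KO2}.

On the lattice $\Lambda\defeq\{(k,j,m)\in\IZ^3: k\equiv j\equiv m \bmod 2\}$
we consider the equation
\begin{equation}\label{Y}
w(k,j,m+1)+w(k,j,m-1)=\frac12\sum_{\epsilon,\epsilon'=\pm1}
\bigl[w+\epsilon\epsilon'\ell(w)\bigr](k+\epsilon,j+\epsilon',m).
\end{equation}
In terms of $Y=e^{2w}$ this is the $Y$-system form of the Hirota--Miwa
equation \cite{H,M,KNS}. Any real data at $m=0,1$ determine a real solution
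for all $m$. We put
\[
\sigma=\sigma(j,m)\defeq(-1)^{(j+m)/2}.
\]
Let $\seq$ be the Fr\'echet space of real sequences $(a_k)_{k\in\IZ}$ that
decay faster than any power of $|k|$. For such sequences we fix the
summation constant in \eqref{KO2} by $V_{+\infty}=-V_{-\infty}$, that is,
\begin{equation}\label{Vdef}
V=\cV\ell(a),\qquad
(\cV e)_k\defeq\pa_x\sum_{k'\in\IZ}\sgn(k'-k)\,e_{k'}.
\end{equation}

\begin{theorem}\label{main}
Let $\ain\in C^\infty(\IR;\seq)$ be arbitrary.
\begin{enumerate}
\item[\rm(i)] The system \eqref{KO1}, \eqref{Vdef} has a unique solution
$a\in C^\infty(\IR^2;\seq)$ with $a(x,0)=\ain(x)$.
\item[\rm(ii)] Let $w$ solve \eqref{Y} with
$w(k,j,m)=\sigma\,\ain_k(hj)$ for $m=0,1$. For every $T>0$ there is a
constant $C$ such that, for all small $h>0$,
\[
\bigl|w(k,j,m)-\sigma\,a_k(hj,hm)\bigr|\le Ch
\]
at all points of $\Lambda$ with $|hj|\le T$ and $0\le hm\le T$.
\end{enumerate}
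\end{theorem}

The solitons of \cite{KO} tend to a nonzero constant as $k\to\pm\infty$, so
they fall outside Theorem~\ref{main}. Proposition~\ref{sol} shows that they
are also limits of solutions of \eqref{Y}, at the same rate.

Part (i) is proved by inverse scattering, and the main assertion is (ii).
The limit is singular. Since $k$ is not rescaled, lattice waves travel along
$k$ with speed $1/h$, and these fast waves produce the nonlocal field $V$.
As in Strang's method \cite{St}, we construct an approximate solution of
high order. In place of an energy estimate we use the formula of Robbins and
Rumsey \cite{RR}, which implies that errors in \eqref{Y} grow at most
polynomially around \emph{every} real solution.

\section{Derivation of the fully discrete system}
We first bring the system of \cite{KO} to the form \eqref{KO1}, \eqref{KO2}.
With $s_k=u_{k+1}+u_k$, $W_k=e^{-u_{k-1}}-e^{u_k}$ and
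$\Delta_-f_k=f_k-f_{k-1}$, it is
\begin{align}
\pa_tu_k&=\Delta_-\left(\frac{\pa_xu_{k+1}}{1-e^{-s_k}}
-\frac{\pa_xu_k+(1+e^{s_k})v_k}{1-e^{s_k}}\right),\label{orig1}\\
\Delta_-v_k&=-\pa_x\log(W_{k+1}W_k).\label{orig2}
\end{align}
The arXiv version of \cite{KO} prints the terms $-\pa_xu_{k+1}$,
$-\pa_xu_k$ of the expanded form of \eqref{orig2} as $\pa_xu_{k+1}/u_{k+1}$,
$\pa_xu_k/u_k$. The form \eqref{orig2} is the one that follows from the
definitions there. Indeed $v_k=\pa_x\log(\tau_{k+2}/\tau_k)$, and the
bilinear discrete KdV equation of \cite{KO} says that
$\tau_k^2/(\tau_{k+1}\tau_{k-1})$ is a constant multiple of $W_k$.

We take the real form $u_k\in\mathrm{i}\pi/2+\IR$, which contains the
solutions plotted in \cite{KO}, and set
\[
e^{2a_k}\defeq-e^{u_k+u_{k-1}},\qquad V_k\defeq v_{k-1}+\pa_xa_k .
\]
The bracket in \eqref{orig1} becomes
$\frac12\pa_x(u_{k+1}-u_k)+V_{k+1}\tanh a_{k+1}$, and $W_{k+1}W_k$ becomes a
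constant multiple of $e^{a_{k+1}-a_k}\cosh a_{k+1}\cosh a_k$. Adding
\eqref{orig1} at $k$ and $k-1$, and replacing $x$ by $x+t$, we obtain
\eqref{KO1} and \eqref{KO2}.

Next we recall the bilinear form of \eqref{Y}. Let $\tau>0$ be defined at
the points with $k\equiv j\equiv m+1 \bmod 2$, and let $|\vartheta|<1$ be a
constant. At a point of $\Lambda$ write
$\tau_{\epsilon\epsilon'}=\tau(k+\epsilon,j+\epsilon',m)$. If
\begin{equation}\label{HM}
2\tau(k,j,m+1)\tau(k,j,m-1)
=(1-\sigma\vartheta)\tau_{++}\tau_{--}+(1+\sigma\vartheta)\tau_{+-}\tau_{-+},
\end{equation}
then
\begin{equation}\label{wtau}
w=\frac12\log\frac{(1-\sigma\vartheta)\tau_{++}\tau_{--}}
{(1+\sigma\vartheta)\tau_{+-}\tau_{-+}}
\end{equation}
solves \eqref{Y}. To see this, write \eqref{HM} for $\theta=\log\tau$ as
\[
\theta(k,j,m+1)+\theta(k,j,m-1)
=\frac12\sum\theta_{\epsilon\epsilon'}+\ell(w)+\frac12\log(1-\vartheta^2),
\]
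and apply the operator $f\mapsto\frac12\sum\epsilon\epsilon'
f_{\epsilon\epsilon'}$. It sends $\theta$ to
$w+\sigma\operatorname{artanh}\vartheta$. The terms in $\sigma$ cancel,
because $\sigma$ changes sign when $j$ or $m$ is shifted by $2$.

We now split $w$ into an alternating part and a mean part,
\begin{equation}\label{split}
w(k,j,m)=\sigma\,a^m_k(hj)+h\,c^m_k(hj),
\end{equation}
where $a^m_k$ and $c^m_k$ are functions of $x$. Define the operators
\begin{gather*}
(Af)_k\defeq f_{k+1}+f_{k-1},\qquad (Bf)_k\defeq f_{k+1}-f_{k-1},\\
\mu f(x)\defeq\frac{f(x+h)+f(x-h)}2,\qquad
\delta f(x)\defeq\frac{f(x+h)-f(x-h)}{2h}.
\end{gather*}
We have $\ell(\sigma a+b)=E(a,b)+\sigma F(a,b)$, where
$E,F=\frac12[\ell(b+a)\pm\ell(b-a)]$. Since $E$ is even and $F$ is odd in
each argument,
\[
E(a,b)=\ell(a)+b^2E_1(a,b),\qquad F(a,b)=b\tanh a+ab^3F_1(a,b)
\]
with smooth $E_1$, $F_1$. Substituting \eqref{split} into \eqref{Y}, we get
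$\sigma(j,m+1)$ times the first of the following equations plus $h$ times
the second:
\begin{align}
a^{m+1}-a^{m-1}&=hA\delta a^m+B\mu F(a^m,hc^m),\label{aeq}\\
c^{m+1}+c^{m-1}-A\mu c^m&=B\delta E(a^m,hc^m).\label{ceq}
\end{align}
They are needed only at the sites with $k+m$ odd. If $a$ and $c$ depend
smoothly on $t=hm$, the formal limit of \eqref{aeq} is \eqref{KO1} with
$V=c$. That of \eqref{ceq} is $(2-A)V=B\pa_x\ell(a)$, which follows from
\eqref{KO2} by taking one difference. Section~4 justifies this limit.

For solitons the limit can be computed directly. Fix $\alpha>\beta>0$ and,
for $1\le i\le N$, numbers $0<p_i<1/\alpha$, $r_i\in\IR$, $\kappa_i>0$.
The $p_i$ need not be distinct, and $N=2$, $p_1=p_2$ gives the V-soliton.
Consider
\begin{equation}\label{Nsol}
\tau=\sum_{I\subset\{1,\ldots,N\}}\;
\prod_{\substack{i,i'\in I\\ i<i'}}
\frac{(p_i-p_{i'})(q_i-q_{i'})}{(p_i-q_{i'})(q_i-p_{i'})}
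\prod_{i\in I}\phi_i .
\end{equation}
The $\tau$-function $\tau^{\mathrm{KO}}(l,k)$ of \cite{KO} is \eqref{Nsol}
with $q_i=-p_i$ and
\begin{equation}\label{phiKO}
\phi_i=\kappa_i\left(\frac{1+\alpha p_i}{1-\alpha p_i}\right)^{l}
\left(\frac{1+\beta p_i}{1-\beta p_i}\right)^{k}
e^{r_i[2(\alpha^{-2}-p_i^2)t-(\beta^{-2}-p_i^2)(x+t)]}.
\end{equation}
In our variables the corresponding $N$-soliton solution is
\begin{equation}\label{aKO}
e^{2a_k}=\frac{\alpha-\beta}{\alpha+\beta}\,
\frac{\tau^{\mathrm{KO}}(1,k+1)\,\tau^{\mathrm{KO}}(0,k-1)}
{\tau^{\mathrm{KO}}(0,k+1)\,\tau^{\mathrm{KO}}(1,k-1)}.
\end{equation}

\begin{proposition}\label{sol}
Put
\[
q_i=-\sqrt{p_i^2-4hr_i(\alpha^{-2}-p_i^2)(\beta^{-2}-p_i^2)},\qquad
\chi_i(\gamma)=\frac{1-\gamma q_i}{1-\gamma p_i}.
\]
Let $l=1$ for $j+m\equiv1$ and $l=0$ for $j+m\equiv3 \bmod 4$, and define
$\tau(k,j,m)$ by \eqref{Nsol} with
\[
\phi_i=\kappa_i\,\chi_i(\beta)^{\frac{m+k}2}\chi_i(-\beta)^{\frac{m-k}2}
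\chi_i(\alpha)^{\frac l2-\frac{j+m}4}\chi_i(-\alpha)^{-\frac l2-\frac{j+m}4}.
\]
For small $h$, formula \eqref{wtau} with $\vartheta=\beta/\alpha$ gives a real
solution of \eqref{Y} on all of $\Lambda$. With $a_k$ as in \eqref{aKO}, it
satisfies $w=\sigma a_k(hj,hm)+O(h)$ uniformly for bounded $(k,hj,hm)$.
\end{proposition}
\begin{proof}
For small $h$ the $\chi_i$ above are positive and the coefficients in
\eqref{Nsol} are nonnegative, so $\tau>0$. The sum \eqref{Nsol} is the
$N$-soliton $\tau$-function of the KP hierarchy, on which the Miwa shift with
parameter $\gamma$ acts by $\phi_i\mapsto\chi_i(\gamma)\phi_i$. For any three
shifts, denoted by subscripts, we have \cite{M}
\[
\gamma_1(\gamma_2-\gamma_3)\tau_1\tau_{23}
+\gamma_2(\gamma_3-\gamma_1)\tau_2\tau_{13}
+\gamma_3(\gamma_1-\gamma_2)\tau_3\tau_{12}=0 .
\]
Given $(k,j,m)\in\Lambda$, take the base point $(k,j+2,m-1)$. The steps
$(1,-1,1)$, $(-1,-1,1)$, $(0,-2,0)$ from it are the Miwa shifts with
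parameters $\beta$, $-\beta$, $-\sigma(j,m)\alpha$. The identity then becomes
\eqref{HM}. Finally,
\[
\chi_i(\gamma)\chi_i(-\gamma)=1+\frac{p_i^2-q_i^2}{\gamma^{-2}-p_i^2}
\]
shows that $\phi_i$ differs by $O(h)$ from \eqref{phiKO} at $x=hj$, $t=hm$.
Comparing \eqref{wtau} with \eqref{aKO} for $\sigma=\pm1$ gives the last
claim.
\end{proof}

\section{Linearization of the differential-difference system}
Here we prove Theorem~\ref{main}(i), together with smooth dependence on the
data. The idea that the scattering data obey a linear transport equation
goes back to Calogero \cite{Cal}. The spectral problem is that of Ablowitz
and Ladik \cite{AL}, in the form used by Tao and Thiele \cite{TT}.

A map between Fr\'echet spaces is called smooth if all its iterated
directional derivatives exist and are continuous. We identify $\seq$ with
the smooth functions on $|z|=1$ that have real Fourier coefficients, and
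write $f^*(z)=f(1/z)$. For $a\in\seq$ put
\[
S_k\defeq\begin{pmatrix}0&z^k\\z^{-k}&0\end{pmatrix},\qquad
L_k\defeq\exp(a_kS_k)=\cosh a_k+S_k\sinh a_k,
\]
\[
\Pi\defeq\cdots L_{-1}L_0L_1\cdots
=\begin{pmatrix}P&Q\\Q^*&P^*\end{pmatrix},\qquad \cN(a)\defeq Q .
\]

\begin{lemma}[{\cite[Theorem 1]{TT}}]\label{TT}
The map $\cN$ is a bijection from the finitely supported real sequences onto
the real Laurent polynomials. For such a sequence, $P$ is a polynomial in
$1/z$ without zeros in $|z|\ge1$, with $P(\infty)>0$ and $PP^*=1+QQ^*$.
\end{lemma}

The result in \cite{TT} is stated for complex sequences in the unit disc,
here $\tanh a_k$. The real case follows because conjugating the sequence
conjugates the coefficients of $Q$. The next lemma is proved by the usual
Gelfand--Levitan--Marchenko argument.

\begin{lemma}\label{diffeo}
The map $\cN:\seq\to\seq$ is smooth and has a smooth inverse.
\end{lemma}
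\begin{proof}
In the Wiener algebra with weight $(1+|n|)^s$, the norm of $S_k$ is
$(1+|k|)^s$. Hence $\Pi$ is an entire function of $a$ in each weighted
$l^1$ space, and $\cN$ is smooth.

Given any $Q\in\seq$, expand $\log(1+QQ^*)=\sum\lambda_nz^n$ and put
$P=\exp(\lambda_0/2+\sum_{n<0}\lambda_nz^n)$. By Lemma~\ref{TT} this agrees
with the previous $P$ for finitely supported sequences. The function
$r=Q/P=\sum r_nz^n$ depends smoothly on $Q$, and $\max|r|<1$. The symmetric
Hankel operator $H_k=(r_{k+i+i'})_{i,i'\ge0}$ satisfies
\[
\|H_k\|\le\max|r|,\qquad \|H_k\|\le\sum_{n\ge k}|r_n| .
\]
The function
\[
\Theta(H)\defeq\frac12\log\frac{[(1-H)^{-1}]_{00}}{[(1+H)^{-1}]_{00}}
\]
of a symmetric operator $H$ vanishes at $0$, and has bounded derivatives of
all orders on every ball of radius less than one. Therefore
$(\Theta(H_k))_{k\ge0}$ is a rapidly decreasing sequence that depends
smoothly on $Q$. Define a smooth map $\cI:\seq\to\seq$ by
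$\cI(Q)_k=\Theta(H_k)$ for $k\ge0$ and $\cI(Q)_k=\cI(Q^*)_{-k}$ for $k<0$.

Let $a$ be finitely supported. Factor $\Pi=\Pi_-\Pi_+$ with
$\Pi_+=L_kL_{k+1}\cdots$, and denote the first rows by $(P_\pm,Q_\pm)$.
Expanding the products shows that $P_-$ contains only powers $\le0$, that
$Q_-$ contains only powers $<k$, and that
\[
P_+=\sum_{i\ge0}\xi_iz^{-i},\qquad Q_+=\sum_{i\ge0}\eta_iz^{k+i},\qquad
\eta_0/\xi_0=\tanh a_k .
\]
From $\Pi_-=\Pi\,\Pi_+^{-1}$ we get $Q_-/P=rP_+-Q_+$ and
$P_-/P=P_+^*-rQ_+^*$. The coefficients of $z^{k+i}$ in the first identity and
of $z^i$ in the second give
\[
\eta=H_k\xi,\qquad \xi-H_k\eta=(P_-(\infty)/P(\infty),0,0,\ldots).
\]
Thus $(1-H_k)(\xi+\eta)$ and $(1+H_k)(\xi-\eta)$ both equal the vector on the
right, and $a_k=\Theta(H_k)$. The reflection $a_k\mapsto a_{-k}$ transposes
$\Pi$, so it replaces $Q$ by $Q^*$. Hence $\cI(\cN(a))=a$. By Lemma~\ref{TT},
also $\cN(\cI(Q))=Q$ for real Laurent polynomials. Both identities extend to
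$\seq$ by density.
\end{proof}

We write \eqref{KO1}, \eqref{Vdef} as $\pa_ta=X(a)$, where
\[
2X(a)\defeq A\pa_xa+B\bigl[\tanh a\cdot\cV\ell(a)\bigr].
\]

\begin{proposition}\label{flow}
Let $\ain\in C^\infty(\IR;\seq)$ and $Q^{\mathrm{in}}(z,x)=\cN(\ain(x))(z)$.
The unique solution in $C^\infty(\IR^2;\seq)$ with these data is
\begin{equation}\label{gensol}
a(x,t)=\cN^{-1}\Bigl[\,z\mapsto
Q^{\mathrm{in}}\Bigl(z,\;x+\frac{z+z^{-1}}2\,t\Bigr)\Bigr].
\end{equation}
\end{proposition}
\begin{proof}
Put $\zeta_\pm=(z\pm z^{-1})/2$ and $J=\operatorname{diag}(1,-1)$. Then
$S_{k\pm1}=\zeta_+S_k\pm\zeta_-JS_k$ and $L_kJ=JL_k^{-1}$. For any
$a\in C^\infty(\IR;\seq)$ define
\begin{gather*}
g_k^\pm=\pa_xa_k\pm V_k\tanh a_k,\qquad n_k=V_k+\pa_x\ell(a_k),\\
N_k=g_k^+S_{k-1}-g^-_{k-1}S_k+\zeta_-n_kJ .
\end{gather*}
Multiplying out, we find
\begin{align*}
L_kN_{k+1}-N_kL_k
={}&\bigl[g^+_{k+1}+g^-_{k-1}-\zeta_+(g_k^++g_k^-)\bigr]S_kL_k\\
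&+\zeta_-\bigl[(g_k^+-g_k^-)\cosh a_k-(n_{k+1}+n_k)\sinh a_k\bigr]JS_k\\
&+\zeta_-\bigl[(g_k^++g_k^-)\sinh a_k+(n_{k+1}-n_k)\cosh a_k\bigr]J .
\end{align*}
By \eqref{KO2} we have $n_{k+1}=V_k-\pa_x\ell(a_k)$, so the last two brackets
vanish. The first bracket is $2(X(a)_k-\zeta_+\pa_xa_k)$. Let $D$ denote the
derivative in the direction $X(a)$ minus $\zeta_+\pa_x$. We have shown that
\[
2DL_k=L_kN_{k+1}-N_kL_k .
\]
Since $N_k\to\pm\zeta_-V_{+\infty}J$ as $k\to\pm\infty$, the Leibniz rule
gives $2D\Pi=\zeta_-V_{+\infty}(\Pi J+J\Pi)$. This matrix is diagonal, so
\[
\cN'(a)X(a)=\zeta_+\pa_x\cN(a).
\]
By Lemma~\ref{diffeo}, the equation $\pa_ta=X(a)$ is therefore equivalent to
$\pa_tQ=\zeta_+\pa_xQ$. As $\zeta_+$ is real on $|z|=1$ and
$\zeta_+^*=\zeta_+$, this transport equation has a unique smooth solution
with values in $\seq$, and it gives \eqref{gensol}.
\end{proof}

\section{Convergence of the fully discrete system}
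To prove Theorem~\ref{main}(ii) we need a stability lemma for \eqref{Y} and a
lemma on the fast waves described by \eqref{ceq}.

\begin{lemma}\label{stab}
Let $w$ be a real solution of \eqref{Y}. Suppose that a real function
$\tilde w$ agrees with $w$ at $m=0,1$, and satisfies \eqref{Y} for
$1\le m<M$ up to an error of modulus at most $\varepsilon$. Then
$|w-\tilde w|\le8M^5\varepsilon$ for $0\le m\le M$.
\end{lemma}
\begin{proof}
Consider \eqref{HM} with $\vartheta=0$. The substitution
$\tau\to2^{-m^2/2}\tau$ removes the factor $2$ and gives the octahedron
recurrence. By the theorem of Robbins and Rumsey (\cite{RR}; see also
\cite[\S1.2]{Sp}), $\tau(k,j,m)$ is a Laurent polynomial in the $m\times m$
values at level $1$ and the $(m-1)\times(m-1)$ values at level $0$ centred at
$(k,j)$. Its coefficients are positive, and all exponents lie in
$\{-1,0,1\}$. The derivative of $\log\tau(k,j,m)$ with respect to the
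logarithm of an initial value is a weighted mean of these exponents. It
therefore lies in $[-1,1]$ for all positive data. (This mean is the dimer
density studied in \cite{DS}.)

Let two solutions of \eqref{Y} differ by at most $\varepsilon$ at levels $0$
and $1$, and fix $(k,j,m)\in\Lambda$ with $m\ge1$. The four values of $\tau$ in
\eqref{wtau} depend on two initial square arrays, with at most $m+1$ points
on a side. For each solution, choose $\log\tau=0$ on the first row and column
of both arrays, and recover the other entries from \eqref{wtau}. The two sets
of initial values of $\log\tau$ differ by at most $2m^2\varepsilon$. At level
$m$ the values of $\log\tau$ then differ by at most
$2m^2\cdot2m^2\varepsilon$, and those of $w$ by at most $8m^4\varepsilon$.

Now let $w^{[n]}$ be the exact solution that agrees with $\tilde w$ at levels
$n-1$ and $n$. The solutions $w^{[n]}$ and $w^{[n+1]}$ agree at level $n$ and
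differ by at most $\varepsilon$ at level $n+1$. Hence they differ by at most
$8M^4\varepsilon$ at level $m$, for $n<m\le M$. Since $w^{[1]}=w$, and
$w^{[m]}=\tilde w$ at level $m$, summing over $n$ proves the lemma.
\end{proof}

By \eqref{Y} and \eqref{gensol}, both functions in Theorem~\ref{main}(ii)
depend only on the data in $|x|\le2T$. We may thus assume that $\ain$ is
periodic in $x$. Let $\|\cdot\|_s$ be the $H^s$ norm over one period, and put
$\langle k\rangle=1+|k|$. Let $\cX$ be the space of smooth periodic
$\seq$-valued functions, with the norms $\sum_k\langle k\rangle^s\|f_k\|_s$.
The vector field $X$ is smooth on $\cX$, and its derivatives are bounded on
bounded sets.

By Lemma~\ref{diffeo} and \eqref{gensol}, the flow $\Phi_t$ of $X$ is a smooth
map $\IR\times\cX\to\cX$. With $a(t)=\Phi_t(\ain)$, the operators
$U(t,t')\defeq\Phi_{t-t'}'(a(t'))$ satisfy $U(t,t)=1$ and
$\pa_tU=X'(a(t))U$. By the Banach--Steinhaus theorem, $U$ and its first two
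$t$-derivatives are equicontinuous on $\cX$ for $t,t'\in[0,T]$. In particular,
\begin{equation}\label{Taylor}
U(t+h,t')=\bigl(1+hX'(a(t))\bigr)U(t,t')+O(h^2),
\end{equation}
where the remainder is $h^2$ times an equicontinuous family.

Put $M=\lfloor T/h\rfloor$. We consider arrays $f=(f^m_k)$, $0\le m\le M$,
$k\in\IZ$, of real periodic functions of $x$ that depend on $h$. We define
three classes by requiring the following quantities to be bounded uniformly
in $h$, for every integer $s\ge1$:
\begin{align*}
\cL:&\quad\sum_k\langle k\rangle^s\Bigl(\|f^0_k\|_s
 +\sum_m\|f^{m+1}_k-f^m_k\|_s\Bigr),\\
\cW:&\quad\sup_m\Bigl(\sup_k\|f^m_k\|_s+\sum_k\|(Bf^m)_k\|_s\Bigr),\\
\cR:&\quad\sum_k\langle k\rangle^s\sum_m\|f^m_k\|_s .
\end{align*}
They will contain the localized field, the waves and the residuals,
respectively. Since $H^s$ is an algebra and $hM\le T$, the classes
$\cL\subset\cW$ are algebras, and
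\begin{equation}\label{incl}
h\,\cL\cdot\cW\subset\cR,\qquad h\cL\subset\cR,\qquad \cV\cL\subset\cW .
\end{equation}
A smooth function $\Psi$ of $h$ and of members of $\cW$ lies in $\cW$. If the
arguments lie in $\cW$ and are changed by members of $h^p\cW$, then $\Psi$
changes by a member of $h^p\cW$. The same statement about changes holds for
$\cL$. Both follow by writing $\Psi(f')-\Psi(f)$ as $f'-f$ times a smooth
function of $f,f'$. Finally, each class is preserved by $A$, $B$, $\mu$,
$\delta$, $\pa_x$, $h^{-2}(\mu-1)$ and $h^{-2}(\delta-\pa_x)$.

Write $\Box c^m\defeq c^{m+1}+c^{m-1}-A\mu c^m$, and let $c=\cG e$ be the
solution of
\[
\Box c^m=B\delta e^m\quad(1\le m<M),\qquad c^0=c^1=0 .
\]

\begin{lemma}\label{wave}
\textup{(a)} $h\cG\cW\subset\cW$. \quad
\textup{(b)} $\cG\cL\subset\cW$. \quad
\textup{(c)} If $e,f\in\cL$, then $f\cdot(\cG e-\cV e)\in\cR$.
\end{lemma}
\begin{proof}
Let $K^m$ be the operators with $\Box K^m=0$, $K^0=0$, $K^1=1$. The solution
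of $\Box c=\rho$ with zero data is $c^m=\sum_{1\le n<m}K^{m-n}\rho^n$. At the
frequencies $\kappa$ and $\xi$ dual to $k$ and $x$, the symbol of $K^m$ is
$\sin m\omega/\sin\omega$, where $\cos\omega=\cos\kappa\cos h\xi$. As
$|\sin\kappa|\le|\sin\omega|$, the norm of $BK^m$ on $l^2(\IZ;H^s)$ is at
most $2$.

Let $\hat K^m$ be the corresponding operators with $\mu$ replaced by $1$:
\[
(\hat K^mf)_k=f_{k-m+1}+f_{k-m+3}+\cdots+f_{k+m-1}.
\]
Then $(B\hat K^mf)_k=f_{k+m}-f_{k-m}$, and
\[
K^m-\hat K^m=\sum_{1\le n<m}K^{m-n}A(\mu-1)\hat K^n .
\]
If $\varphi$ is supported at a single value of $k$, it follows that
$B(K^m-\hat K^m)\varphi$ has norm at most $2h^2m^{3/2}\|\varphi\|_{s+2}$ in
$l^2(\IZ;H^s)$. It is supported on $m+1$ sites, so the Cauchy--Schwarz
inequality gives
\[
\sum_k\|(BK^m\varphi)_k\|_s\le(2+3h^2m^2)\|\varphi\|_{s+2}.
\]
The same bound holds for $\sup_k\|(K^m\varphi)_k\|_s$, because $K^m\varphi$
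has finite support. By superposition, the solution of $\Box c=\rho$ with zero
data satisfies
\begin{equation}\label{Green}
\sup_k\|c^m_k\|_s+\sum_k\|(Bc^m)_k\|_s\le C\sum_{n,k}\|\rho^n_k\|_{s+2}.
\end{equation}
For $\rho=B\delta e$ with $e\in\cW$, the right-hand side is $O(M)$. This
proves (a).

Now let $e\in\cL$ and $c=\cG e$. We may set $e^m=0$ for $m\le0$. This does
not change $\cG e$, and it changes $f\cdot\cV e$ by a member of $\cR$. Let
$\nu_k=\sum_m\|e^{m+1}_k-e^m_k\|_{s+5}$. Then
$\sum_k\langle k\rangle\nu_k\le C$ and $\|e^m_k\|_{s+5}\le\nu_k$. Replacing
$K$ by $\hat K$ in the formula for $c$ gives
\begin{equation}\label{ret}
\hat c^m_k=\delta\sum_{k'}\sgn(k'-k)\,e^{\,m-|k'-k|}_{k'} .
\end{equation}
As a function of $k$, the term with index $k'$ is bounded by $\nu_{k'}$, has
total variation at most $4\nu_{k'}$, and vanishes for $|k-k'|\ge M$. Hence
$\hat c\in\cW$ and $\sum_{m,k}\|\hat c^m_k\|_{s+4}\le CM^2$. Since
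$\Box(c-\hat c)=A(\mu-1)\hat c$, the bound \eqref{Green} gives
$c-\hat c\in\cW$. This proves (b).

For (c) it is enough to show that
\begin{equation}\label{local}
\sum_m\|(c-\cV e)^m_k\|_s\le C\langle k\rangle .
\end{equation}
Compare \eqref{ret} with \eqref{Vdef}. We have $\delta-\pa_x=O(h^2)$ and
$\sum_m\|e^{m-r}_{k'}-e^m_{k'}\|_{s+5}\le r\nu_{k'}$, so \eqref{local} holds
with $\hat c$ in place of $c$. It remains to estimate
\begin{equation}\label{diff}
c^m-\hat c^m=(\mu-1)\sum_{1\le n<m}\hat K^{m-n}Ac^n .
\end{equation}
Here we use that $c$ is almost odd in $k$. Write $e^\vee_k=e_{-k}$. The
sequence $e-e^\vee$ has zero sum on each parity class of $k$. Hence it equals
$Bg$, where $g_k=\sum_{r\ge0}(e-e^\vee)_{k-1-2r}$ lies in $\cL$. Reflection
anticommutes with $\cG$, so $c+c^\vee=\cG(e-e^\vee)=B\cG g$. By (b),
\[
\sum_k\|c^n_k+c^n_{-k}\|_{s+2}\le C .
\]
Now $(\hat K^{m-n}Ac^n)_k$ consists of two sums of the form
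$\sum_{i\in I}c^n_i$, where $I$ is a progression of step $2$ centred at
$k\pm1$. The sets $I$ and $-I$ differ in at most $2\langle k\rangle$ points.
The identity
\[
2\sum_{i\in I}c^n_i=\sum_{i\in I}(c^n_i+c^n_{-i})
+\Bigl(\sum_{i\in I}-\sum_{i\in-I}\Bigr)c^n_i
\]
therefore bounds each of these sums by $C\langle k\rangle$ in $H^{s+2}$. By
\eqref{diff},
$\sum_m\|(c-\hat c)^m_k\|_s\le Ch^2M^2\langle k\rangle$, which proves
\eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
We solve \eqref{aeq} and \eqref{ceq} to high order in $h$, and then apply
Lemma~\ref{stab}.

\emph{Step 1: the equation for $c$.} For an array $a\in\cL$ put
$c_{(0)}=\cG\ell(a)$ and
\[
c_{(i+1)}=\cG E(a,hc_{(i)})
=\cG\ell(a)+h^2\cG\bigl[c_{(i)}^2E_1(a,hc_{(i)})\bigr].
\]
By Lemma~\ref{wave}(a),(b) and induction, $c_{(i)}\in\cW$ and
$c_{(i+1)}-c_{(i)}\in h^{i+1}\cW$. We set $c[a]=c_{(3)}$. The error of $c[a]$
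in \eqref{ceq} is
\begin{equation}\label{cres}
B\delta\bigl[E(a,hc_{(2)})-E(a,hc_{(3)})\bigr]\in h^5\cW .
\end{equation}
The same induction shows that if $a$ is changed by a member of $h^p\cL$,
$p\ge0$, then $c[a]$ changes by a member of $h^p\cW$, and $c[a]-\cG\ell(a)$
changes by a member of $h^{p+1}\cW$.

\emph{Step 2: the equation for $a$.} With $c=c[a]$, the right-hand side of
\eqref{aeq} equals $2hX(a)+Z(a)$, where
\begin{align*}
Z(a)={}&hA(\delta-\pa_x)a+hB(\mu-1)\bigl[\tanh a\cdot\cV\ell(a)\bigr]\\
&+hB\mu\bigl[\tanh a\cdot(\cG-\cV)\ell(a)\bigr]\\
&+hB\mu\bigl[\tanh a\cdot(c-\cG\ell(a))\bigr]
 +h^3B\mu\bigl[ac^3F_1(a,hc)\bigr].
\end{align*}
We take differences of these products one factor at a time. Using
Lemma~\ref{wave}(c) for the third term, and \eqref{incl} and Step~1 for the
others, we obtain
\begin{equation}\label{Z}
Z(a+d)-Z(a)\in h^{p+1}\cR\qquad(a\in\cL,\ d\in h^p\cL,\ p\ge0).
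\end{equation}
Since $Z(0)=0$, we also have $Z(a)\in h\cR$. Define the residual by
\[
R(a)^m_k\defeq\bigl(a^{m+1}-a^{m-1}-2hX(a^m)-Z(a)^m\bigr)_k
\]
when $1\le m<M$ and $k+m$ is odd, and by $R(a)^m_k=0$ otherwise.

\emph{Step 3: improving the residual.} Let $a_*^m=\Phi_{hm}(\ain)$ be the
sampled exact solution, so that $a_*\in\cL$. We claim that for every $p\ge1$
there is an array $a$ with
\begin{equation}\label{ind}
a-a_*\in h\cL,\qquad a^0=a^1=\ain,\qquad R(a)\in h^p\cR .
\end{equation}
For $p=1$, take $a_*$ and replace its level $m=1$ by $\ain$. Then
$a^{m+1}-a^{m-1}-2hX(a^m)$ is $O(h)$ in $\cX$ for $m=1,2$, and $O(h^3)$ for
$m\ge3$. Together with $Z(a)\in h\cR$, this gives \eqref{ind}.

Assume \eqref{ind} for some $p\ge1$. Put $\rho=-R(a)$ and
\[
d^m=\sum_{1\le n<m}U(hm,hn)\rho^n .
\]
Then $d^0=d^1=0$, and $d^m=O(h^p)$ in $\cX$ uniformly in $m$. By
\eqref{Taylor},
\[
d^{m+1}-d^m-hX'(a_*^m)d^m-\rho^m=hX'(a_*^m)\rho^m+O(h^{p+2}).
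\]
The right-hand side lies in $h^{p+1}\cR$, and in particular $d\in h^p\cL$.
It follows that $X'(a_*^m)d^m-X'(a_*^{m-1})d^{m-1}$ lies in $h^p\cR$. Adding
the relations for $m$ and $m-1$, we get
\[
d^{m+1}-d^{m-1}-2hX'(a_*^m)d^m\equiv\rho^m+\rho^{m-1}
\pmod{h^{p+1}\cR}.
\]
At the sites with $k+m$ odd we have $\rho^{m-1}_k=0$. Moreover,
\[
X(a^m+d^m)-X(a^m)-X'(a_*^m)d^m=O(h^{p+1})
\]
in $\cX$ uniformly in $m$, because $a^m-a_*^m$ and $d^m$ are both $O(h)$.
Multiplied by $h$, this expression lies in $h^{p+1}\cR$. With \eqref{Z} we
conclude that
\[
R(a+d)\equiv R(a)+\rho=0\pmod{h^{p+1}\cR}.
\]
Thus $a+d$ satisfies \eqref{ind} with $p+1$ in place of $p$.

\emph{Step 4: conclusion.} Take $a$ as in \eqref{ind} with $p=6$, and define
$\tilde w$ by \eqref{split} with $c=c[a]$. It agrees with $w$ at $m=0,1$. By
\eqref{cres}, \eqref{ind} and the embedding $H^1\subset L^\infty$, it
satisfies \eqref{Y} for $1\le m<M$ up to a uniform error $O(h^6)$.
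Lemma~\ref{stab} gives $|w-\tilde w|\le CM^5h^6=O(h)$. Finally,
$\tilde w-\sigma a_*=\sigma(a-a_*)+hc[a]$ is uniformly $O(h)$.
\end{proof}

\section{Concluding remarks}
We have shown that the system \eqref{KO1}, \eqref{KO2} is a continuum limit
of the Hirota--Miwa equation, both for its regular solitons and for all
smooth data that decay rapidly in $k$. The nonlocal field $V$ does not appear
in the scheme and needs no initial value. The lattice generates it, with the
normalization \eqref{Vdef}.

The lattice solitons have $q_i=-p_i+O(h)$, so they are KP $\tau$-functions
and belong to the toroidal hierarchy only in the limit. Some deformation of
this kind is to be expected (cf.\ \cite{O1,O2}). Indeed, take finitely many
distinct points $(y_0,y_2)$. For all but finitely many $p$, the numbers
$y_0+p^2y_2$ are distinct. Solitons with a common $p$ merge into one soliton
with coefficient $\sum_i\kappa_ie^{r_i(y_0+p^2y_2)}$, and with real
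$\kappa_i$ this coefficient can take any values at those points. A toroidal
$\tau$-function can thus restrict to unrelated KdV soliton $\tau$-functions
at the points of any finite stencil in $(y_0,y_2)$.

We have not treated general data on a nonzero background, where
\eqref{aeq} and \eqref{ceq} are already coupled at the linear level.
Lemma~\ref{stab} makes no assumption on the solution. In that case, as for
any other continuum limit of \eqref{Y}, convergence therefore reduces to
constructing an approximate solution of sufficiently high order.

\begin{thebibliography}{99}
\bibitem{AL} M. J. Ablowitz and J. F. Ladik, Nonlinear
differential-difference equations, J. Math. Phys. 16 (1975), 598--603.
\bibitem{Bi} Y. Billig, An extension of the KdV hierarchy arising from a
representation of a toroidal Lie algebra, J. Algebra 217 (1999), 40--64.
\bibitem{Bog} O. I. Bogoyavlensky, Breaking solitons in 2+1-dimensional
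integrable equations, Russian Math. Surveys 45:4 (1990), 1--86.
\bibitem{Cal} F. Calogero, A method to generate solvable nonlinear evolution
equations, Lett. Nuovo Cimento 14 (1975), 443--447.
\bibitem{DS} P. Di Francesco and R. Soto-Garrido, Arctic curves of the
octahedron equation, J. Phys. A 47 (2014), 285204; arXiv:1402.4493.
\bibitem{GPZ} P. R. Gordoa, A. Pickering and Z. N. Zhu, A nonisospectral
extension of the Volterra hierarchy to 2+1 dimensions, J. Math. Phys. 46
(2005), 103509.
\bibitem{H} R. Hirota, Discrete analogue of a generalized Toda equation,
J. Phys. Soc. Japan 50 (1981), 3785--3791.
\bibitem{IT} T. Ikeda and K. Takasaki, Toroidal Lie algebras and
Bogoyavlensky's 2+1-dimensional equation, Int. Math. Res. Not. (2001),
329--369; arXiv:nlin/0004015.
\bibitem{ISW} K. Iohara, Y. Saito and M. Wakimoto, Hirota bilinear forms with
2-toroidal symmetry, Phys. Lett. A 254 (1999), 37--46.
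\bibitem{KO} S. Kakei and Y. Ohta, Differential-difference system related to
toroidal Lie algebra, J. Phys. A 34 (2001); arXiv:nlin/0107067.
\bibitem{KNS} A. Kuniba, T. Nakanishi and J. Suzuki, $T$-systems and
$Y$-systems in integrable systems, J. Phys. A 44 (2011), 103001.
\bibitem{LZ} S. Li and D.-J. Zhang, Sato-theoretic construction of the
anti-self-dual Yang--Mills hierarchy and the Ward conjecture,
arXiv:2608.25647.
\bibitem{M} T. Miwa, On Hirota's difference equations, Proc. Japan Acad.
Ser. A 58 (1982), 9--12.
\bibitem{O1} Y. Ohta, On the discretization of the SU(2) self-dual
Yang--Mills equation (in Japanese), RIMS K\^oky\^uroku 1280 (2002).
\bibitem{O2} Y. Ohta, Discretization of toroidal soliton equations,
J. Nonlinear Math. Phys. 10, Suppl. 2 (2003).
\bibitem{RR} D. P. Robbins and H. Rumsey, Determinants and alternating sign
matrices, Adv. Math. 62 (1986), 169--184.
\bibitem{Sp} D. E. Speyer, Perfect matchings and the octahedron recurrence,
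J. Algebraic Combin. 25 (2007), 309--348; arXiv:math/0402452.
\bibitem{St} G. Strang, Accurate partial difference methods II. Non-linear
problems, Numer. Math. 6 (1964), 37--46.
\bibitem{TT} T. Tao and C. Thiele, Nonlinear Fourier analysis, IAS/Park City
lecture notes; arXiv:1201.5129.
\bibitem{TD} T. Tsuchida and A. Dimakis, On a (2+1)-dimensional
generalization of the Ablowitz--Ladik lattice and a discrete
Davey--Stewartson system, J. Phys. A 44 (2011), 325206; arXiv:1103.4953.
\end{thebibliography}
\end{document}
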